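# The Cartan–Leray spectral sequence for linear categories, from a single fibre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cibils and Redondo constructed Cartan–Leray spectral sequences for the Hochschild–Mitchell homology and cohomology of a Galois covering of linear categories. We give a short proof that uses the covering only in degree zero. For a bimodule induced on one side, the theorem says that the fibre over an object is a copy of the Galois group. A dimension shift then gives the theorem for all bimodules. The argument works over any commutative ring, with no flatness or finiteness assumption.

## 1. The theorem and its earlier proofs

Let $k$ be a commutative ring. Unadorned $\otimes$ and $\operatorname{Hom}$ are over $k$. For a small $k$-linear category $\mathcal A$, write ${}_y\mathcal A_x$ for the morphisms from $x$ to $y$.

Let a group $G$ act by $k$-linear automorphisms on a small $k$-linear category $\mathcal C$, freely on objects. The quotient $\mathcal B=\mathcal C/G$ has the orbits as objects. Its morphisms are the coinvariants
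$$
{}_v\mathcal B_u=\Big(\bigoplus_{y\in v,\ x\in u}{}_y\mathcal C_x\Big)_G .
$$
The projection $F:\mathcal C\to\mathcal B$, $x\mapsto\bar x$, is called a *Galois covering*. Write $L$ for restriction of modules and bimodules along $F$. Thus ${}_y(LM)_x={}_{\bar y}M_{\bar x}$.

**Theorem.** *For every $\mathcal B$-bimodule $M$ there are first quadrant spectral sequences, natural in $M$,*
$$
E^2_{p,q}=H_p\big(G,H_q(\mathcal C,LM)\big)\ \Longrightarrow\ H_{p+q}(\mathcal B,M),
$$
$$
E_2^{p,q}=H^p\big(G,H^q(\mathcal C,LM)\big)\ \Longrightarrow\ H^{p+q}(\mathcal B,M).
$$

Hochschild–Mitchell (co)homology means the (co)homology of the standard complexes, recalled in Section 2.

### Previous work

Cibils and Redondo [CR, Theorems 3.10 and 3.11] proved the theorem over a field. For cohomology they assume that every ${}_vM_u$ is finite dimensional. They remark that $k$ may be a ring if the morphism modules are flat. Their proof has three parts.

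1. In every degree, the chains of $\mathcal C$ form a free $kG$-module whose coinvariants are the chains of $\mathcal B$. To show this, they lift strings of morphisms one factor at a time and check independence of the choices.
2. They compute and compare both spectral sequences of a double complex.
3. They obtain cohomology by vector space duality, which is where finite dimensionality is needed.

A second route, suggested by Bouc [CR, Remark 3.12], is Grothendieck's spectral sequence for composite functors. Ştefan [S] had used it for Hopf–Galois extensions of algebras. Herscovich and Solotar [HS] developed it for linear categories over a field, using smash products, Morita invariance and injective bimodules.

Pirashvili and Redondo [PR] give an analogue for ordinary small categories. For algebras, Negron [N] and Liu, Nie, Zhou and Zhu [LNZZ] obtain multiplicative versions by building special bimodule resolutions. These works have broader aims and use more machinery. For the theorem above, the simplest earlier proof I know is that of [CR].

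### What is new

The contribution is the proof in Section 3. It tests the theorem on bimodules induced on *one* side. For these, the whole homology of $\mathcal C$ consists of one copy of a fixed $k$-module for each point of a fibre, and $G$ permutes the copies. As a result:

- No string of morphisms is lifted. The $G$-module structure of the chains and cochains is never determined.
- Only the spectral sequence in the statement is used. We evaluate it only when it has a single nonzero term.
- Cohomology has the same proof as homology, so no duality or finiteness is needed.
- No skew category, Morita invariance, Tor or Ext description of Hochschild–Mitchell theory, or composite functor theorem is used.

In their place we use the contraction of the bar resolution and one dimension shift. Dimension shifting with such coefficients, and along $k$-split sequences, is classical and goes back to Hochschild [H1, H2].

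The extra generality is a by-product. I do not claim that removing finite dimensionality over a field is new, since the composite functor method does not need it either.

## 2. Definitions and two textbook facts

For a bimodule $M$ over a $k$-linear category $\mathcal A$, the standard complexes are
$$
C_n(\mathcal A,M)=\bigoplus_{x_0,\dots,x_n}{}_{x_n}M_{x_0}\otimes{}_{x_0}\mathcal A_{x_1}\otimes\cdots\otimes{}_{x_{n-1}}\mathcal A_{x_n},
$$
$$
C^n(\mathcal A,M)=\prod_{x_0,\dots,x_n}\operatorname{Hom}\big({}_{x_0}\mathcal A_{x_1}\otimes\cdots\otimes{}_{x_{n-1}}\mathcal A_{x_n},\ {}_{x_0}M_{x_n}\big).
$$
They carry the usual Hochschild differentials:
$$
d(m,a_1,\dots,a_n)=(ma_1,a_2,\dots,a_n)+\sum_{i=1}^{n-1}(-1)^i(m,\dots,a_ia_{i+1},\dots)+(-1)^n(a_nm,a_1,\dots,a_{n-1}),
$$
$$
df(a_1,\dots,a_{n+1})=a_1f(a_2,\dots,a_{n+1})+\sum_{i=1}^{n}(-1)^if(\dots,a_ia_{i+1},\dots)+(-1)^{n+1}f(a_1,\dots,a_n)a_{n+1}.
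$$

Since $Fg=F$ for $g\in G$, the group acts on the complexes $C_*(\mathcal C,LM)$ and $C^*(\mathcal C,LM)$. As in [CR], it moves objects and morphisms and leaves coefficients unchanged:
$$
g(m,c_1,\dots,c_n)=(m,gc_1,\dots,gc_n),\qquad (gf)(c_1,\dots,c_n)=f(g^{-1}c_1,\dots,g^{-1}c_n).
$$
In degree zero, $g$ moves a chain from the object $x$ to the object $gx$, and $(gf)_x=f_{g^{-1}x}$.

Applying $F$ to objects and morphisms gives maps of complexes
$$
F_*:C_*(\mathcal C,LM)\to C_*(\mathcal B,M),\qquad F^*:C^*(\mathcal B,M)\to C^*(\mathcal C,LM),
$$
with $F_*g=F_*$ and $gF^*=F^*$.

Fix a free $kG$-resolution $\varepsilon:P\to k$, and write $P\otimes_GK=(P\otimes K)_G$.

**Fact A (group homology; see [W, §§5.6 and 6.3]).**

1. *For a nonnegative chain complex, respectively cochain complex, $K$ of $kG$-modules, filtering by the degree in $P$ gives a natural spectral sequence*
$$
H_p(G,H_qK)\Rightarrow H_{p+q}(P\otimes_GK),\quad\text{respectively}\quad H^p(G,H^qK)\Rightarrow H^{p+q}\operatorname{Hom}_G(P,K).
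$$
2. *Let $u$ be a free transitive $G$-set and $W$ a $k$-module. Then $H_*(G,\bigoplus_uW)$ and $H^*(G,\prod_uW)$ are concentrated in degree zero. There they are identified with $W$ by the sum and by the diagonal.*

Part 1 is the spectral sequence of a first quadrant double complex. Part 2 holds because the complexes in question are $P\otimes W$ and $\operatorname{Hom}(P,W)$, and $\varepsilon$ is a homotopy equivalence over $k$.

For an object $z$ of $\mathcal A$, let $\mathcal A_z$ be the left module $y\mapsto{}_y\mathcal A_z$. It gives two kinds of bimodule.

- For a right module $N$, the bimodule $\mathcal A_z\otimes N$ has $(y,x)$-component ${}_y\mathcal A_z\otimes N_x$.
- For a left module $N$, the bimodule $\operatorname{Hom}(\mathcal A_z,N)$ has $(y,x)$-component $\operatorname{Hom}({}_x\mathcal A_z,{}_yN)$, with $(aha')(t)=a\,h(a't)$.

**Fact B (the bar resolution).**

1. *$H_*(\mathcal A,\mathcal A_z\otimes N)$ is $N_z$, concentrated in degree zero. An element $\nu\in N_z$ corresponds to the $0$-chain $1_z\otimes\nu$ at the object $z$.*
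2. *$H^*(\mathcal A,\operatorname{Hom}(\mathcal A_z,N))$ is ${}_zN$, concentrated in degree zero. A $0$-cocycle $f$ corresponds to $f_z(1_z)$.*

*Proof.* In 1, write the chain $(a\otimes\nu,a_1,\dots,a_n)$ as $(\nu,a_1,\dots,a_n,a)$. Then $d$ is the alternating sum of the products of neighbours. Augment by $(\nu,a)\mapsto\nu a$. The map $s(t)=(-1)^{n+1}(t,1_z)$, in degree $n\ge-1$, satisfies $ds+sd=1$.

In 2, write $f(a_1,\dots,a_n)(a)$ as $f(a_1,\dots,a_n,a)$. Augment by $\nu\mapsto(a\mapsto a\nu)$. The map $sf=(-1)^nf(\dots,1_z)$, in degree $n\ge0$, satisfies $ds+sd=1$. ∎

## 3. Proof of the theorem

By Fact A.1, it suffices to show that the natural maps
$$
\varphi_M=\varepsilon\otimes F_*:\ P\otimes_GC_*(\mathcal C,LM)\longrightarrow C_*(\mathcal B,M),
$$
$$
\varphi^M=\operatorname{Hom}(\varepsilon,F^*):\ C^*(\mathcal B,M)\longrightarrow\operatorname{Hom}_G\big(P,C^*(\mathcal C,LM)\big)
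$$
are quasi-isomorphisms.

Let $u$ be an object of $\mathcal B$, hence a free transitive $G$-set. For an object $y$ of $\mathcal C$, each $G$-orbit in $\bar y\times u$ contains exactly one pair with first entry $y$. So the definition of $\mathcal B$ says that $F:\bigoplus_{x\in u}{}_y\mathcal C_x\to{}_{\bar y}\mathcal B_u$ is bijective. Since $F$ is a functor, this is an isomorphism of left $\mathcal C$-modules:
$$
L(\mathcal B_u)=\bigoplus_{x\in u}\mathcal C_x. \tag{$*$}
$$

### Homology

**Step 1: one fibre.** Let $M=\mathcal B_u\otimes N$, with $N$ a right $\mathcal B$-module. By $(*)$, we have $LM=\bigoplus_{x\in u}\mathcal C_x\otimes LN$. Fact B gives
$$
H_*(\mathcal C,LM)=\bigoplus_{x\in u}N_u,\qquad H_*(\mathcal B,M)=N_u,
$$
both concentrated in degree zero.

The element $\nu$ of the $x$-th copy is the class of $1_u\otimes\nu$ placed at the object $x$. Hence $G$ permutes the copies and $F_*$ adds them. By Fact A, the spectral sequence has only the term $E^2_{0,0}=(\bigoplus_{x\in u}N_u)_G$, which $F_*$ maps isomorphically onto $N_u$. So $\varphi_M$ is a quasi-isomorphism.

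**Step 2: shift.** For arbitrary $M$, let $Z(M)$ be the mapping cone of $\varphi_M$. Multiplication gives an exact sequence of bimodules
$$
0\to M'\to\bigoplus_u\mathcal B_u\otimes{}_uM\to M\to0,
$$
split over $k$ in each component by $m\mapsto1\otimes m$.

As a graded $k$-module, $Z(M)$ is an additive functor of the family of $k$-modules $({}_vM_u)$, because the action of $\mathcal B$ enters only the differential. Thus $Z$ takes this sequence to a short exact sequence of complexes.

The middle complex is acyclic by Step 1, since $Z$ commutes with direct sums. Hence
$$
H_nZ(M)\cong H_{n-1}Z(M').
$$
Every $Z(M)$ vanishes in negative degrees. By induction on $n$, we get $H_nZ(M)=0$ for all $n$ and all $M$.

### Cohomology

**Step 1: one fibre.** Let $M=\operatorname{Hom}(\mathcal B_u,N)$, with $N$ a left $\mathcal B$-module. By $(*)$, we have $LM=\prod_{x\in u}\operatorname{Hom}(\mathcal C_x,LN)$. Fact B gives
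$$
H^*(\mathcal C,LM)=\prod_{x\in u}{}_uN,\qquad H^*(\mathcal B,M)={}_uN,
$$
both concentrated in degree zero. The first identification sends $f$ to $(f_x(1_u))_{x\in u}$. Hence $G$ permutes the factors and $F^*$ is the diagonal. By Fact A, $\varphi^M$ is a quasi-isomorphism.

**Step 2: shift.** For arbitrary $M$, let $Z(M)$ now be the cone of $\varphi^M$. The map $m\mapsto(b\mapsto mb)$ gives an exact sequence of bimodules
$$
0\to M\to\prod_u\operatorname{Hom}(\mathcal B_u,M_u)\to M''\to0,
$$
split over $k$ in each component by evaluation at the identity.

As before, $Z$ preserves its exactness. The middle complex is acyclic by Step 1, since $Z$ commutes with products. Hence $H^nZ(M)\cong H^{n-1}Z(M'')$. Every $Z(M)$ vanishes in degrees below $-1$, so all of them are acyclic by induction. ∎

**Remark.** These are the spectral sequences of [CR] whenever the latter are defined. In homology the filtered complex is the same. In cohomology, if $M$ is the dual of a bimodule $Y$, then $\operatorname{Hom}_G(P,C^*(\mathcal C,LM))$ is the dual of $P\otimes_GC_*(\mathcal C,LY)$.

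## 4. The application in degree one

Cibils and Redondo deduce an embedding of $\operatorname{Hom}(G,k^+)$ in $H^1(\mathcal B,\mathcal B)$ [CR, Theorem 4.1], extending results of Assem–de la Peña and de la Peña–Saorín. They assume that $\mathcal C$ is connected and that $\mathcal B$ is basic, hom-finite and totally split. The last two conditions imply the hypothesis on $\mathcal B$ below.

We follow their deduction, replacing the radical filtration by an eigenvalue argument. When all endomorphism algebras equal $k$, a proof by Euler derivations is given in [CRS].

**Corollary.** *Let $k$ be a field and let $\mathcal C$ be connected. Suppose that ${}_u\mathcal B_u=k1_u\oplus\mathfrak m_u$ for each $u$, where $\mathfrak m_u$ is a proper ideal consisting of nilpotent elements. Then there is a canonical injection*
$$
\operatorname{Hom}(G,k^+)\hookrightarrow H^1(\mathcal B,\mathcal B).
$$

*Proof.* Let $f\in H^0(\mathcal C,L\mathcal B)$, and write $f_x=\lambda_x+n_x$ with $\lambda_x\in k$ and $n_x\in\mathfrak m_{\bar x}$. If $0\ne c\in{}_y\mathcal C_x$, then $b=Fc$ is nonzero by $(*)$. The cocycle condition $f_yb=bf_x$ reads
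$$
n_yb-bn_x=(\lambda_x-\lambda_y)\,b .
$$
The operator $t\mapsto n_yt-tn_x$ is a difference of commuting nilpotent operators, so it is nilpotent. Its eigenvalue $\lambda_x-\lambda_y$ is therefore zero.

By connectedness, $\lambda_x$ is a constant $\lambda$. The map $f\mapsto\lambda$ is then a $G$-equivariant retraction of the inclusion of scalars $k\to H^0(\mathcal C,L\mathcal B)$. Consequently
$$
\operatorname{Hom}(G,k^+)=H^1(G,k)\hookrightarrow H^1\big(G,H^0(\mathcal C,L\mathcal B)\big)=E_2^{1,0}=E_\infty^{1,0}\hookrightarrow H^1(\mathcal B,\mathcal B).\qquad∎
$$

## References

- **[CR]** C. Cibils and M. J. Redondo, *Cartan–Leray spectral sequence for Galois coverings of linear categories*, J. Algebra 284 (2005); arXiv:math/0305218.
- **[CRS]** C. Cibils, M. J. Redondo and A. Solotar, *The intrinsic fundamental group of a linear category*, arXiv:0706.2491.
- **[H1]** G. Hochschild, *On the cohomology groups of an associative algebra*, Ann. of Math. 46 (1945), 58–67.
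- **[H2]** G. Hochschild, *Relative homological algebra*, Trans. Amer. Math. Soc. 82 (1956), 246–269.
- **[HS]** E. Herscovich and A. Solotar, *Hochschild–Mitchell cohomology and Galois extensions*, J. Pure Appl. Algebra 209 (2007); arXiv:math/0510160.
- **[LNZZ]** L. Liu, H. Nie, G. Zhou and R. Zhu, *Ştefan spectral sequence for faithfully flat Hopf Galois extensions is multiplicative*, arXiv:2608.20900.
- **[N]** C. Negron, *Spectral sequences for the cohomology rings of a smash product*, arXiv:1401.3551.
- **[PR]** T. Pirashvili and M. J. Redondo, *Cohomology of the Grothendieck construction*, arXiv:math/0504282.
- **[S]** D. Ştefan, *Hochschild cohomology on Hopf Galois extensions*, J. Pure Appl. Algebra 103 (1995), 221–233.
- **[W]** C. Weibel, *An Introduction to Homological Algebra*, Cambridge University Press, 1994.
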